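\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle_\rho}
\begin{document}
\title{Majority Rule in Random Copolymers to All Orders in the Chiral Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The helical sense of a copolymer made from two enantiomers is set by a
slight excess of either one. This majority rule is described by an Ising
chain in a binary random field, whose magnetization at nonzero temperature
has been known only through approximations and limiting cases. We derive
the majority-rule curve of the infinite chain to all orders in the chiral
field, with a rigorous error bound that remains uniform as the cost $2J$ of
a helix reversal diverges. The first lattice correction is found in closed
form. We also prove that the largest slope attainable with any chiral field
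is asymptotically $s_*e^{J/k_BT}$, and express $s_*$ through Bessel
functions.
\end{abstract}
\maketitle

A weak chiral bias can fix the structure of a whole macromolecule when many
monomers respond to it together. Green \textit{et al.}\ found a striking
case in polyisocyanates, where a small excess of one enantiomer produces
nearly the full optical activity~\cite{green}. Selinger and Selinger
explained this ``majority rule'' with the random-field Ising
chain~\cite{ss}. By dividing the chain into independent domains of one
length $L$, they obtained the chiral order parameter
$M\approx\mathrm{erf}[(2L)^{1/2}(p-\frac12)]$ at enantiomer concentration
$p$, with $L$ taken from a scaling argument and a fit to simulations. In
this paper, we treat the same model without the domain approximation. We
construct an expansion of $M$ to all orders and prove one error bound that
covers both the continuum limit and the limit of large $J$ at fixed chiral
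field. We then extract a simple formula that replaces the error function,
and determine how sharp the curve can be made.

Much is known about special cases of this model. It can be solved at zero
temperature~\cite{dvp} and for certain continuous field
distributions~\cite{nl}. In a joint limit of weak field and strong
coupling, the free energy is a ratio of Bessel functions, first found by
McCoy and Wu~\cite{mw}. Comets \textit{et al.}\ proved convergence to this
limit at leading order, and noted that the remainder was not under
control~\cite{cgg}. For strong coupling at fixed field, Fisher \textit{et
al.}\ obtained a scaling form of the magnetization by real-space
renormalization~\cite{fdm}. The sharp rigorous expansions in that regime
concern the free energy, and their regularity assumptions exclude binary
fields~\cite{ggg,gg}. The results that do allow binary fields treat the
unbiased case~\cite{collin,cgh}, where $M=0$, and Ref.~\cite{cgh} lists
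results beyond the free energy for biased fields as an open problem. The
leading term of our expansion is the field derivative of the McCoy-Wu free
energy, and its strong-coupling limit is the function of Ref.~\cite{fdm}.
The corrections, the uniform error bound, and the limit on the slope are,
to our knowledge, new.

To state the result, let $\sigma_i=\pm1$ be the helical sense at monomer
$i$, with energy
\begin{equation}
H=-J\sum_{i=1}^{N-1}\sigma_i\sigma_{i+1}-\sum_{i=1}^Nh_i\sigma_i .
\end{equation}
The quenched fields are independent, and equal $+h$ or $-h$ with
probabilities $p$ and $1-p$. We write $\E$ for their average, and study
$M=\lim_{N\to\infty}N^{-1}\sum_i\E\langle\sigma_i\rangle$. The natural
parameters are
\begin{gather}
a=\frac{2h}{k_BT},\qquad \Gamma=\frac{2J}{k_BT},\qquad
\epsilon=e^{-\Gamma}=\tanh\tau,\nonumber\\
\alpha=\frac1a\ln\frac{p}{1-p},\qquad D=\frac{a(2p-1)}{\alpha},\qquad
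z=\frac{2\tau}{D},\qquad \Lambda=\ln\Bigl(e+\frac1z\Bigr).
\end{gather}
Expressions at $\alpha=0$ are defined by continuity, so that $D=a^2/2$
there. Helix reversals are mostly thermal when $z\gg1$, and are pinned by
the sequence when $z\ll1$. We will construct functions $M_k(\alpha,z)$ such
that, for every $A\ge1$ and $n\ge1$,
\begin{equation}
\Bigl|M-\sum_{k=0}^{n-1}D^kM_k(\alpha,z)\Bigr|\le\frac{C\,D^n}{\Lambda}
\qquad\text{whenever } a,\,|\alpha|,\,z\le A .
\label{main}
\end{equation}
Here and below, $C$ and $\kappa$ are positive constants that depend only on
$A$ and $n$, and may change from line to line. There is no lower limit on
$z$, so Eq.~(\ref{main}) holds as $J\to\infty$ at fixed $h$. In this region
$\kappa a^2\le D\le a^2/2$ and $\tau\le C$. By symmetry, we may take
$\alpha\ge0$.

To calculate $M$, we start from the standard transfer-matrix recursion. Set
$\xi_i=2h_i/k_BT=\pm a$ and $t(x)=\tanh(x/2)$. Summing over the spins on
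each side of site $i$ gives $\langle\sigma_i\rangle=t(Y_i+\xi_i+Y_i')$,
where
\begin{equation}
Y_{i+1}=f(Y_i+\xi_i),\qquad
f(x)=\ln\frac{e^x+\epsilon}{1+\epsilon e^x},
\end{equation}
and $Y'$ obeys the same recursion from the right. We have $|f|<\Gamma$ and
$0<f'\le e^{-2\tau}$. Hence $M$ increases with $p$, and $Y$ converges to a
unique stationary law. Its distribution function $F$ satisfies
\begin{equation}
M=\iint \E\,t(x+y+\xi)\,dF(x)\,dF(y),\qquad \cT F=0,
\label{exact}
\end{equation}
where $\cT W(x)=W(f(x))-\E W(x-\xi)$.

The operator $\cT$ can be written exactly in terms of derivatives. Define
$c(x)=z\cosh x$ and $w(x)=z\sinh x$. Since $t(f(x))=e^{-2\tau}t(x)$, the
map $f$ is the time-one map of the flow $\partial_sf_s=-Dw(f_s)$. For the
random step, integration by parts gives, for any smooth $\phi$,
\[
\phi(\xi)-\phi(0)=\phi'(0)\frac{1-e^{-\alpha\xi}}{\alpha}
+\int_0^\xi(\phi''+\alpha\phi')(v)\,\frac{1-e^{\alpha(v-\xi)}}{\alpha}\,dv .
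\]
The first term averages to zero, because $\E e^{-\alpha\xi}=1$. The second
averages to an integral against a positive kernel, and the choice
$\phi(v)=v$ shows that this kernel has mass $D$. Thus
\begin{equation}
\E\phi(\xi)-\phi(0)=D\,\E(\phi''+\alpha\phi')(U),
\label{kernel}
\end{equation}
where $U\in[-a,a]$ is a random variable with density proportional to
$e^{\alpha v/2}\sinh[\alpha(a-|v|)/2]$. (At $\alpha=0$ this is the
zero-bias transformation~\cite{gr}.) It follows that
\begin{equation}
-\frac1D\,\cT W(x)=\E(W''-\alpha W')(x-U)+\int_0^1(wW')(f_s(x))\,ds .
\label{flux}
\end{equation}

We now build an approximate solution of $\cT F=0$, and afterwards bound its
distance from the true one. This general strategy is that of
Refs.~\cite{dh,ggg,gg}, and formal expansions in the step size are familiar
from Refs.~\cite{zd,tt}. As $D\to0$, the right side of Eq.~(\ref{flux})
vanishes when $W'$ is the continuum density
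\begin{equation}
\rho(x)=Z^{-1}e^{\alpha x-c(x)},\qquad Z=2K_\alpha(z),
\end{equation}
where $K_\alpha$ is the modified Bessel function. We denote averages over
$\rho$ by $\av{\cdot}$, and try
\begin{equation}
G'=g=\rho\sum_{k=0}^{n-1}D^kP_k,\qquad G(-\infty)=0,\qquad P_0=1 .
\end{equation}
Let $\cP$ consist of the finite sums of monomials
$x^i(ze^x)^j(ze^{-x})^k$ with $j+k\ge1$, and with $i=0$ unless $jk\ge1$.
The coefficients may be bounded functions of $\alpha$ and $z$. This class
is closed under products and derivatives, and each member has a primitive
in the class. Because $z^2|x|^i\le Cc$, each member is bounded by
$Cc(1+c)^C$. The factor $c$ confines these functions to
$|x|\gtrsim\Lambda$, and this is what makes the expansion uniform in $z$.

If each $P_k$ is a constant plus a member of $\cP$, then $g'-\alpha g$ and
$wg$ lie in $\rho\cP$, which is preserved by $\partial_x$ and
$w\partial_x$. We insert $G$ in Eq.~(\ref{flux}), and Taylor expand the
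first term through order $2n-1$ in $U$ and the second through order $n-1$
in $Ds$. The moment $\E U^j$ is $O(a^j)$ and analytic in $a^2$, so it can
be expanded in $D$. The coefficient of $D^k$ then has the form
$\rho(P_k'-Q_k)$, where $Q_0=0$ and $Q_k\in\cP$ depends only on
$P_0,\dots,P_{k-1}$. For $k\ge1$ we define $P_k$ by $P_k'=Q_k$ and
$\av{P_k}=0$, so that $G(\infty)=1$. For example, $\E U=\alpha D/6$ and
$\E U^2=D/3$ to first order, which gives
\begin{equation}
P_1'=\frac{(w\rho)''-\alpha(w\rho)'}{6\rho}+\frac{w(w\rho)'}{2\rho}
=\frac{w+\alpha c}{6}+\frac{(\alpha-w)w^2}{3}.
\label{p1}
\end{equation}

To bound the Taylor remainders, we use the slowly varying envelope
\begin{equation}
b(x)=Z^{-1}e^{\alpha x}(1+c/B)^{-\nu},\qquad \nu=A+2,
\end{equation}
where $B\ge1$ will be fixed in terms of $A$. Members of $\rho\cP$ are
bounded by $Ccb$. The logarithmic derivatives of $b$ and $c$ are bounded
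independently of $B$. On the interval $X=[-\Gamma-a,\Gamma+a]$ we have
$Dc\le C_1$ for a constant $C_1$, and hence $|f_s(x)-x|\le C_1$. For
$x\in X$, every point that appears in Eq.~(\ref{flux}) is therefore within
a bounded distance of $x$, and
\begin{equation}
|\cT G|\le CD^{n+1}cb\qquad\text{on }X .
\label{defect}
\end{equation}
We also need some integrals. Put $\omega=\alpha+1/\Lambda$. Since $c$ is
comparable to $e^{|x|-\Lambda}$, we have
$Z\ge\kappa\int_0^\Lambda e^{\alpha x}dx\ge
\kappa\max(\Lambda,e^{\alpha\Lambda}/\omega)$, and so
\begin{gather}
\Omega_-\equiv\int_{-\infty}^0cb\le\frac C\Lambda,\qquad
\Omega\equiv\int_{-\infty}^\infty cb\le\frac{Ce^{\alpha\Lambda}}{Z}\le C\omega,
\nonumber\\
\int_{-\infty}^\infty b\le C,\qquad
\int_{-\infty}^0b\le\frac{C\min(\Lambda,1/\alpha)}{Z}\le Ce^{-\alpha\Lambda}.
\label{ints}
\end{gather}

Next we show that the small defect (\ref{defect}) implies a small error
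$\Delta=F-G$. The stationary law is supported in $f(X)$. Outside this
interval $|y|\ge\Gamma-C_1$, so that $Dc\ge e^{-C_1}$ and
$|g|\le C(Dc)^n|g|\le CD^ncb$. Consequently,
\begin{equation}
|\Delta|\le CD^n\Omega_-\ \text{ to the left of }f(X),\qquad
|\Delta|\le CD^n\Omega\ \text{ to the right.}
\label{outside}
\end{equation}
Inside $f(X)$ we use a comparison principle. Let $W\ge0$ on an interval
$I$, and let $\delta>0$. Suppose that each $y\in I$ either (i)~satisfies
$|\Delta(y)|\le W(y)$, or (ii)~equals $f(x)$ for some $x$ with
$[x-a,x+a]\subset I$ and $\cT W(x)\ge|\cT G(x)|+\delta$. Then
$|\Delta|\le W$ throughout $I$. Indeed, let $\eta$ be the supremum of
$|\Delta|-W$ on $I$. At a point of type (ii), $|\Delta|-W$ is at most
$\E(|\Delta|-W)(x-\xi)-\delta$. Hence $\eta\le\max(0,\eta-\delta)$, which
forces $\eta\le0$.

A suitable comparison function is built from $V(x)=-\int_0^xwb$.
Equation~(\ref{flux}) gives
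\begin{equation}
\frac1D\cT V(x)=\E\Bigl[b\Bigl(c-\frac{\nu w^2}{B+c}\Bigr)\Bigr](x-U)
+\int_0^1(w^2b)(f_s(x))\,ds .
\end{equation}
Let $x\in X$. If $c(x)\le Be^{-A}/2\nu$, the bracket is at least $cb/2$,
and the integral is nonnegative. Otherwise, the first term is at least
$-Ccb$ and the second is at least $\kappa(c^2-C)b$, with constants
independent of $B$. Their sum exceeds $cb$ once $B$ is large enough. With
this choice of $B$,
\begin{equation}
\cT V\ge\kappa Dcb\qquad\text{on }X .
\label{barrier}
\end{equation}
The function $2\Omega+V$ lies between $\Omega$ and $2\Omega$. By
Eqs.~(\ref{defect}), (\ref{outside}), and (\ref{barrier}), the comparison
principle applies on the whole line with $W=CD^n(2\Omega+V)$, and yields
\begin{equation}
|\Delta|\le CD^n\Omega .
\label{first}
\end{equation}

When $\alpha\Lambda$ is large, we need a better bound away from the right
end. Take $0<\lambda\le1$, define $x_1$ by $w(x_1)=\lambda/2$, and on
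$I=(-\infty,x_1]$ consider
\[
V_1(x)=2\Omega_-+V(x)+\lambda e^{\alpha x}/Z .
\]
The quantity $\cT e^{\alpha x}=e^{\alpha f(x)}-e^{\alpha x}$ is nonnegative
for $x\le0$, and is at least $-\alpha Dwe^{\alpha x}$ for $x>0$. On
$[0,x_1]$ we have $c\le A+1$, so $e^{\alpha x}/Z\le Cb$ independently of
$\lambda$. We can therefore fix $\lambda$ so small that $V_1$ obeys
Eq.~(\ref{barrier}) on $X\cap I$, with a smaller $\kappa$. Then
$|x_1-\Lambda|\le C$. Moreover, $V\ge-\Omega_-$ for $x\le0$ and
$V\ge-we^{\alpha x}/Z$ for $x>0$, so
$V_1\ge\Omega_-+\lambda e^{\alpha x}/2Z$ on $I$.

Now take $W=CD^nV_1$. Points of $f(X)$ below $x_1-C_1-A$ are of type (ii).
Points to the left of $f(X)$ are of type (i), by Eq.~(\ref{outside}). Every
other point of $I$ has $y\ge\Lambda-C$, because $c\ge\kappa$ to the right
of $f(X)$. Such points are of type (i), by Eqs.~(\ref{ints}) and
(\ref{first}). Hence $|\Delta|\le CD^nV_1$ on $I$. Together with
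Eq.~(\ref{first}), this gives, for all $y$,
\begin{equation}
|\Delta(y)|\le CD^n\psi(y),\qquad
\psi(y)=\frac1\Lambda+\omega\min\bigl(1,e^{\alpha(y-\Lambda)}\bigr).
\label{cdf}
\end{equation}

To pass from $F$ to $M$, let $\mu$ be either of the measures $dF$ and
$b\,dy$. By Eqs.~(\ref{ints}) and (\ref{cdf}), its total mass is at most
$C$, and its mass on $y<0$ is at most $C(e^{-\alpha\Lambda}+1/\Lambda)$.
Therefore,
\begin{equation}
\iint e^{-|x+y|}\,\psi(x)\,dx\,\mu(dy)\le C/\Lambda .
\label{overlap}
\end{equation}
For $y<0$ this follows from $\psi\le2\omega$ and
$\omega e^{-\alpha\Lambda/2}\le2/\Lambda$. For $y\ge0$ it follows because
$\psi\le3/\Lambda$ when $x\le\Lambda/2$, while larger $x$ contribute at
most $Ce^{-\Lambda/2}$. Let $M[G]$ be the integral in Eq.~(\ref{exact})
with $G$ in place of $F$. Integration by parts gives
\[
M-M[G]=-\iint\E\,t'(x+y+\xi)\,\Delta(x)\,dx\,d(F+G)(y).
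\]
Every derivative of $t(x)$ is bounded by a multiple of $e^{-|x|}$, so this
difference is $O(D^n/\Lambda)$.

It remains to expand $M[G]$. By Eq.~(\ref{kernel}),
$\E t(x+\xi)=\sum_{l<n}D^lt_l(x)+O(D^ne^{-|x|})$, with $t_0=t$,
$t_1=t''+\alpha t'$, and $|t_l|\le Ce^{-|x|}$ for $l\ge1$. We define
\begin{equation}
M_k=\sum_{i+j+l=k}\iint t_l(x+y)\,(\rho P_i)(x)\,(\rho P_j)(y)\,dx\,dy .
\label{mk}
\end{equation}
Each term of $M[G]$ beyond $\sum_{k<n}D^kM_k$ is $O(D^n/\Lambda)$, again by
Eq.~(\ref{overlap}). For terms that do not contain $t_0$, we use
$|\rho P_i|\le Cb\le C\psi$. For terms that do, we integrate by parts in a
variable with $i\ge1$, and use $|\int_{-\infty}^x\rho P_i|\le C\psi(x)$.
This last bound follows by subtracting Eq.~(\ref{cdf}) for $n=i$ and
$n=i+1$. The proof of Eq.~(\ref{main}) is complete.

The first two coefficients can be evaluated in closed form. Let
\begin{equation}
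R=\av c=-z\,\partial_z\ln K_\alpha(z),\qquad m=\partial_\alpha R,\qquad
S=-z\,\partial_zR=z^2+\alpha^2-R^2,
\end{equation}
where the last equality is Bessel's equation, and let
$q(x)=\int t(x+y)\rho(y)\,dy$. Averaging the identity
$t(x+y)[w(x)-w(y)]=c(x)-c(y)$ over $y$ gives $(\rho q)'=(R-c)\rho$. Hence,
if $\phi$ is $z^k$ times a function of $x$,
\begin{equation}
\av{q\phi'}=\av{c\phi}-R\av\phi=(k-z\partial_z)\av\phi .
\label{cov}
\end{equation}
The choice $\phi=x$ gives
\begin{equation}
M_0=\av q=m=-z\,\partial_z\partial_\alpha\ln K_\alpha(z).
\label{m0}
\end{equation}
Write $[\phi]=\av{q\phi}-m\av\phi$. Equation~(\ref{mk}) reads
$M_1=2[P_1]+\av{q''+\alpha q'}$. Using Eq.~(\ref{p1}) and the rule
$\av{\phi'}=\av{(w-\alpha)\phi}$, we find
\begin{align*}
M_1&=[2P_1+w^2-\alpha w-c]\\
&=[c^2]-\tfrac23(1-z^2)[c]-\tfrac23\alpha[w]+\tfrac13\alpha[wc]
-\tfrac13\alpha z^2[x]-\tfrac29[c^3].
\end{align*}
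The same rule gives $\av w=\alpha$, $\av{w^2}=\alpha^2+R$,
$\av{wc}=\alpha(R+1)$, $\av{w^3}=\alpha(\alpha^2+3R+2)$, and
$\av{c^3}=(z^2+\alpha^2+2)R+3\alpha^2+z^2$. Then Eq.~(\ref{cov}) gives
\begin{gather*}
[c]=\alpha-Rm,\qquad [w]=R+S-\alpha m,\qquad [x]=\tfrac12\partial_\alpha m,\\
[c^2]=\alpha(R+1+\tfrac12S)-(\tfrac12z^2+\alpha^2+R)m,\\
[wc]=\alpha^2+R+\tfrac12S-\alpha(R+1)m,\\
[c^3]=\alpha(\alpha^2+z^2+3R+2+S)-\av{c^3}m .
\end{gather*}
Collecting terms, we obtain the first lattice correction,
\begin{equation}
M_1=\tfrac19(\alpha^2+4z^2-1)(\alpha-Rm)-\tfrac29\alpha S
-\tfrac5{18}z^2m-\tfrac16\alpha z^2\partial_\alpha m .
\label{m1}
\end{equation}

These expressions simplify when the reversals are pinned by the sequence.
Let $\ell_0=\ln(2/z)-\gamma_E$, where $\gamma_E$ is Euler's constant. For
$|\alpha|\le\frac12$ and small $z$, the ascending Bessel series gives
$K_\alpha=\alpha^{-1}e^{\Xi}\sinh\Theta$, with
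$\Theta=\alpha[\ell_0+O(\alpha^2+z^2)]$. Both $\Xi$ and the $O$ term are
analytic in $\alpha^2$ and $z^2$. Differentiating, we find
$R=\alpha\coth\Theta+O(z^2)$ and, uniformly in $\alpha$,
\[
M_0=\Phi(\alpha\ell_0)+O(\Lambda^{-3}),\qquad
M_1=-\frac{\alpha}{18}\Phi'(\alpha\ell_0)+O(\Lambda^{-3}),
\]
where $\Phi(x)=\coth x-x/\sinh^2x$, and we have used
$1-\Phi\coth x=\Phi'/2$. Thus $M_1$ is of order $1/\Lambda$ in the steep
part of the curve, so Eq.~(\ref{main}) is sharp for $n=1$. Its effect is to
shift $\ell_0$ by $-D/18$. Since
$\ell_0=\Gamma+\ln(a^2/2)-\gamma_E+O(\alpha^2+z^2)$, Eq.~(\ref{main}) with
$n=2$ becomes
\begin{gather}
M=\coth(\alpha\ell)-\frac{\alpha\ell}{\sinh^2(\alpha\ell)}
+O\Bigl(\frac{a^4}{\ell}+\frac1{\ell^3}\Bigr),\nonumber\\
\ell=\frac{2J}{k_BT}+\ln\frac{a^2}{2}-\gamma_E-\frac{a^2}{36},
\label{simple}
\end{gather}
for $a\le A$ and $\ell\ge1$. This formula holds \emph{uniformly in} $p$.
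Indeed, $M$ and $\Phi$ are increasing and at most 1, and at
$\alpha=\frac12$ both are already within the stated error of 1.

As $J\to\infty$ at fixed $h$ and $T$, Eq.~(\ref{simple}) gives
$M=\Phi\bigl((J/h)\ln[p/(1-p)]\bigr)+O(1/\Gamma)$. This proves the
renormalization-group form~\cite{fdm} for the binary lattice model. It also
shows that no choice of $L$ makes the error function asymptotically exact,
because $\Phi$ saturates with an exponential tail rather than a Gaussian
one.

To see the size of these effects in polyisocyanates, we take the values
$2J=17$, $2h=1.7$, and $k_BT=2.5$~kJ/mol quoted in Ref.~\cite{ss}. They
give $a=0.68$, $z\approx0.0096$, and $\ell\approx4.75$.
Equations~(\ref{m0}) and (\ref{m1}) give a slope $dM/dp\approx18.8$ at
$p=\frac12$, to which $M_1$ contributes only $-0.2\%$. The fitted error
function has slope 20.4, and the strong-coupling limit has slope 26.7. For
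51/49 and 56/44 mixtures, we find $M\approx0.19$ and $0.82$, compared with
0.20 and 0.88 from the error function. The measured value at 51/49 is about
one third~\cite{green,ss}, so with these energies the model gives a
somewhat broader curve than the experiment.

Two remarks are in order. First, the leading term does not require binary
fields. Let $\xi$ have any distribution in $[-a,a]$ that takes both signs.
Define $\alpha$ as the nonzero root of $\E e^{-\alpha\xi}=1$, as in
Ref.~\cite{dh}, and set $D=\E\xi/\alpha$. (If $\E\xi=0$, take $\alpha=0$
and $D=\E\xi^2/2$.) Then Eq.~(\ref{kernel}) still holds with $|U|\le a$ and
$D\le Ca^2$. With $g=\rho$, the right side of Eq.~(\ref{defect}) becomes
$CaDcb$, and the same proof gives $|M-M_0|\le Ca/\Lambda$. This covers
enantiomers diluted by any amount of achiral monomer. Second, we have not
evaluated the constants $C$, and we do not claim that the series converges.
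The numbers above are values of an asymptotic expansion for infinite
chains, and do not come with certified error bars.

Finally, we ask how far the curve can be sharpened by changing the pendant
group. Reference~\cite{ss} argued that lowering $h$ sharpens it until
thermal reversals take over, and an optimal mismatch energy is known in
models of supramolecular polymers, where the sequence is
annealed~\cite{supra}. For the quenched chain, let $u=ae^{J/k_BT}$ and
$M'=dM/dp$. We will show that, as $J/k_BT\to\infty$,
\begin{equation}
\sup_{h>0}\,\Bigl|e^{-J/k_BT}M'(\tfrac12)-s(u)\Bigr|\to0,\qquad
s(u)=\frac4u\,\partial_\alpha M_0\Bigl(0,\frac4{u^2}\Bigr),
\label{slope}
\end{equation}
and that $s$ vanishes as $u\to0$ and $u\to\infty$. The largest possible
slope is therefore $[s_*+o(1)]e^{J/k_BT}$, with $s_*=\max_us(u)$.

To prove this, let $\nabla_i$ denote the change when $\xi_i$ goes from $-a$
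to $a$. Then $M'=\sum_i\E\nabla_i\langle\sigma_0\rangle$ and
$M''=\sum_{i\ne j}\E\nabla_i\nabla_j\langle\sigma_0\rangle$. These
identities are exact for the central spin of a finite chain, and the
following bounds allow the limit $N\to\infty$. Because $f'\le e^{-2\tau}$,
the connected correlations obey
$0\le\langle\sigma_i;\sigma_k\rangle\le e^{-2\tau|k-i|}$. The Markov
property of the chain gives $\langle\sigma_i;\sigma_j;\sigma_k\rangle=
-2\langle\sigma_j\rangle\langle\sigma_i;\sigma_k\rangle$ for
$i\le j\le k$. Summing over sites, we find for $\tau\le1$
\begin{equation}
0\le M'\le a/\epsilon,\qquad |M''|\le Ca^2/\tau^2 .
\label{crude}
\end{equation}
Let $u$ lie in a compact subset of $(0,\infty)$. Then $a\to0$, and by
Eq.~(\ref{main}) $M$ converges to $M_0(\alpha,4/u^2)$ uniformly for
$|\alpha|\le1$. Since $dp/d\alpha=ap(1-p)$, Eq.~(\ref{crude}) shows that
$d^2M/d\alpha^2$ stays bounded. The first derivatives therefore converge as
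well, which proves Eq.~(\ref{slope}) on compact sets. Small $u$ is
controlled by Eq.~(\ref{crude}), which gives $e^{-J/k_BT}M'\le u$.

For large $u$, we must show that the random field itself destroys
correlations. In this paragraph $a$ is arbitrary and the constants are
absolute. Start the recursion at any $Y_1$, and put $X_i=Y_i+\xi_i$ and
$\Pi_k=\prod_{i=1}^kf'(X_i)$. The flow gives $|x-f(x)|\le-\ln f'(x)$,
because $|w|\le c$. Direct differentiation gives
$1/f'(x)\ge1+2\epsilon\cosh x$. Suppose that $\Pi_{2r}\ge1/e$. Then each
$X_i$ with $i\le2r$ is within 1 of $Y_1+\xi_1+\dots+\xi_i$, and
$\sum_{i\le2r}2\epsilon\cosh X_i\le e$. By convexity, the mean of $X_i$
over either half of the block is at most $1-\ln(r\epsilon)$ in magnitude.
Subtracting the two means gives
\begin{equation}
\Bigl|\sum_{j=1}^{2r}\Bigl(1-\frac{|j-r-1|}{r}\Bigr)\xi_j\Bigr|
\le4-2\ln(r\epsilon).
\label{block}
\end{equation}
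At $p=\frac12$ this sum has mean zero, variance at least $2ra^2/3$, and
kurtosis at most 3. By the Paley-Zygmund inequality, its magnitude is at
least $a(r/3)^{1/2}$ with probability at least $1/12$. Choose
$r=\lceil Ca^{-2}\ln^2(2+u^2)\rceil$ with $C$ large. Then
$r\epsilon\ge u^{-2}$, and that event contradicts Eq.~(\ref{block}). Thus
$\Pi_{2r}<1/e$ with probability at least $1/12$, for every $Y_1$. Iterating
over blocks gives $\E\Pi_k\le Ce^{-\kappa k/r}$.

Flipping $\xi_i$ with $i\ne0$ changes the effective field on the next site
by at most $2\min(a,\Gamma)$. This change reaches the origin through
$|i|-1$ factors of $f'$. Therefore $M'(\frac12)\le2+C\min(a,\Gamma)r$, and
\begin{equation}
e^{-J/k_BT}M'(\tfrac12)\le\frac{C\ln^2(2+u^2)}{u}+C(1+\Gamma)e^{-\Gamma/2}.
\end{equation}
The limit $s(u)$ inherits the bounds for small and large $u$, and
Eq.~(\ref{slope}) follows.

To evaluate $s$, we use
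$\partial_\alpha M_0=-z\partial_z(\partial_\alpha^2K_\alpha/K_\alpha)$ at
$\alpha=0$. With $H_k^{(j)}=\sum_{i=1}^ki^{-j}$,
$\ell_k=\ell_0+H_k^{(1)}$, and $y_k=(z/2)^{2k}/k!^2$, the ascending series
gives $K_0=\sum_ky_k\ell_k$ and
\[
\partial_\alpha^2K_\alpha\big|_{\alpha=0}=\sum_{k\ge0}y_k
\Bigl\{\tfrac13\ell_k^3+\bigl(\zeta(2)+H_k^{(2)}\bigr)\ell_k
+\tfrac23\bigl(H_k^{(3)}-\zeta(3)\bigr)\Bigr\}.
\]
Four terms give $s=1.215$, $1.220$, and $1.215$ at $z=0.3$, $0.4$, and
$0.5$. We read off $s_*\approx1.22$, reached at
$h\approx1.6\,k_BT\,e^{-J/k_BT}$. (This numerical reading takes the peak to
be the global maximum, which we have not proved; Eq.~(\ref{slope}) does not
depend on it.) For polyisocyanates, the best pendant group would then have
$2h\approx0.27$~kJ/mol and a slope of about 37. Reducing $h$ threefold
should sharpen the curve by a factor of about 1.7, rather than the factor
of 3 estimated in Ref.~\cite{ss}, and no choice of $h$ should gain more
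than a factor of about 2. Further sharpening requires a larger $J/k_BT$.

In conclusion, we have derived the majority-rule curve of the quenched
copolymer to all orders in the chiral field, with an error bound that is
uniform as the reversal energy diverges. Where the sequence pins the
reversals, the curve is given by Eq.~(\ref{simple}), with no fitted domain
size. Its greatest slope is set by the square root of the thermal domain
length $e^{2J/k_BT}$, with the coefficient fixed by Eq.~(\ref{slope}).

\end{document}
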